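\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}

\title{The Space Complexity of Counting Connected Components\\ in Random Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of connected components of an $n$-vertex graph can be estimated within $\pm\eps n$ from one pass over a random order stream using $(1/\eps)^{O(1/\eps)}$ words. The best known lower bound is $2^{\Omega(1/\eps)}$, proved for $\eps$ of order $1/\log n$. We close this gap with a new algorithm and a new lower bound. For all small $\eps$ and all large $n$, we show that
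\begin{itemize}
\item the space complexity of this problem is $\Theta(1/\eps)^{1/(2\eps)}\cdot\log n$ bits,
\item the space complexity of $(1\pm\eps)$-approximating the weight of a minimum spanning tree with weights in $\{1,\dots,W\}$ is $\Theta(\kappa)^{\kappa}\cdot\log n$ bits, where $\kappa=(1-\eps)(W-1)/(2\eps)$,
\item $(1\pm\eps)$-approximating the size of a maximum independent set of a planar graph requires $(1/\eps)^{\Omega(1/\eps)}\cdot\log n$ bits.
\end{itemize}
\end{abstract}

\section{Introduction}

A streaming algorithm can follow a path cheaply if its edges happen to arrive one after the other. In a uniformly random order, a path with $k$ edges has this property with probability $1/k!$. This is small, but it does not depend on the size of the graph. Peng and Sohler~\cite{PS18} turned this observation into an algorithm that estimates the number $\cc(G)$ of connected components of an arbitrary graph within $\pm\eps n$ using $(1/\eps)^{O(1/\eps^3)}$ words. Chiplunkar, Kallaugher, Kapralov and Price~\cite{CKKP22} reduced the space to $(1/\eps)^{O(1/\eps)}$ words.

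Peng and Sohler conjectured that an exponential dependence on $1/\eps$ is unavoidable. Assadi and Sundaresan~\cite{AS23} confirmed this with a lower bound of $2^{\Omega(1/\eps)}$ at $\eps=\Theta(1/\log n)$. These results leave open whether the true dependence is exponential or factorial. They also leave open how many words are needed when $\eps$ is fixed and $n$ grows. We answer both questions, and we determine the constant in the exponent.

\subsection{Our Results}

Below, algorithms make one pass over a uniformly random order stream and succeed with probability at least $2/3$. A word has $O(\log n)$ bits, and $c,C,\eps_0,\kappa_0$ are positive absolute constants. Our main result is the following.

\begin{theorem}\label{thm:cc}
\begin{enumerate}
\item[(a)] For every $0<\eps<1/2$, one can estimate $\cc(G)$ within $\pm\eps n$ using $(C/\eps)^{1/(2\eps)}$ words.
\item[(b)] For every $0<\eps\le\eps_0$ and $n\ge(1/\eps)^{C/\eps}$, any algorithm for this task uses at least $(c/\eps)^{1/(2\eps)}\log n$ bits, even if $G$ is promised to be planar.
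\end{enumerate}
\end{theorem}

The optimal number of words is therefore $(1/\eps)^{(1/2+o(1))/\eps}$. Some lower bound on $n$ is necessary in (b), since $O(n)$ words always suffice. We obtain equally precise bounds for the minimum spanning tree (MST).

\begin{theorem}\label{thm:mst}
Let $0<\eps<1/2$, $W\ge2$ and $\kappa=(1-\eps)(W-1)/(2\eps)$. Given a connected graph with weights in $\{1,\dots,W\}$ and MST weight $M$, one can compute $\hat M\in[(1-\eps)M,(1+\eps)M]$ using $(C\kappa)^\kappa$ words. If $\kappa\ge\kappa_0$ and $n\ge\kappa^{C\kappa}$, then $(c\kappa)^\kappa\log n$ bits are necessary.
\end{theorem}

For the third problem studied in~\cite{PS18}, we raise the exponential lower bound of~\cite{AS23} to a factorial one. Here we do not have a matching algorithm.

\begin{theorem}\label{thm:mis}
For $0<\eps\le\eps_0$ and $n\ge(1/\eps)^{C/\eps}$, approximating the size of a maximum independent set of a planar graph within a factor $1\pm\eps$ requires $(c/\eps)^{1/(4\eps)}\log n$ bits.
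\end{theorem}

\subsection{Our Techniques}

\paragraph{The algorithm.} As in~\cite{PS18}, we try to observe a canonical breadth first search early in the stream, and we then look for edges that contradict what we saw. Earlier algorithms make false positives rare by confining the search to a tiny prefix of the stream, which increases the exponent. We give the search a constant fraction of the stream. False positives are then common, but we assign them signed weights that cancel exactly in expectation.

\paragraph{The lower bound.} We compare $q$ cycles of length $k$ with one cycle of length $qk$. The input consists of many such gadgets and a few random edges on separate vertices. By a hybrid argument, it is enough to show that exchanging one gadget changes the acceptance probability of an $S$-bit algorithm by at most roughly
\[
\frac{2^{O(k)}}{k!}\cdot\frac{S}{n\log n}.
\]
We expand the acceptance probability by inclusion--exclusion over the edge sets $F$ of the gadget. The two gadgets have the same subgraph counts below $k$ edges, so only terms with $|F|\ge k$ remain.

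If the presence of an edge of $F$ barely affects the distribution of the memory, the term of $F$ shrinks by a factor $n^{-\Omega(1)}$. Hence the algorithm must react to all but $O(1)$ edges of $F$. An information bound shows that it is likely to react only to edges at a small set of \emph{watched} vertices. So $F$ has to grow from $O(1)$ starting edges, and only a $2^{O(k)}/k!$ fraction of its orders do so. Moreover, the algorithm has to pass from one watched vertex to the next along an edge of $F$. It can do this for only $O(1+S/\log n)$ edges at a time.

\subsection{Comparison to \cite{CKKP22} and \cite{AS23}}

A factorial lower bound appears in~\cite{CKKP22}, but it concerns \emph{finding} a component, in a model where edges arrive in correlated pairs. The bound of~\cite{AS23} concerns estimation in truly random order. It is proved by splitting the edges at random between two players. For $k$-cycles this cannot give more than $2^{O(k)}$, because in larger instances one player receives a whole cycle.

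We use ideas from both papers. Counting the \emph{seeds} of an arrival order, and factoring over the memory states at the ends of time intervals, appear in~\cite{CKKP22}. Gap cycle counting is due to Verbin and Yu~\cite{VY11}, and the use of extra noise components together with a hybrid argument follows~\cite{AN21,AS23}. The proofs in~\cite{CKKP22,AS23} encode the cycle length as a parity of hidden bits. We work with the edges directly, which lets us use polynomially many time intervals without correlating any arrivals.

\subsection{Other Related Work}

The reduction from MST weight to component counting is due to Chazelle, Rubinfeld and Trevisan~\cite{CRT05}. For bounded degree graphs, Monemizadeh et al.~\cite{MMPS17} correct observed neighborhood frequencies for missed edges. Unbiased estimators with alternating signs are classical in sampling theory; see Goodman~\cite{Goo49} and, for components, Frank~\cite{Fra78}. Further random order simulations of local algorithms are given in~\cite{CFPS20,KKP22}. Recently, Voronova~\cite{Vor26} extended the bounds of~\cite{AS23} to quantum memory.

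\section{Preliminaries}

The input is a simple graph $G$ on the vertex set $[n]$. The algorithm knows $n$ but not the number of edges. Logarithms are to base $2$, and $\TV$ denotes total variation distance.

In the lower bounds, an algorithm with $S$ bits has at most $2^S$ memory states between consecutive edges. Its updates may depend arbitrarily on the position in the stream and on a random string that is stored for free.

For the algorithm we attach times to the edges. Let $\xi_1,\xi_2,\dots$ be independent exponential variables of mean $1$. The $i$-th edge gets time $\xi_1+\dots+\xi_i$, and after the last edge we add one more variable to obtain the \emph{horizon} $L$. By the standard representation of uniform order statistics, and since the stream order is uniform, \emph{conditioned on $L$ the times of the edges of $G$ are independent and uniform in $[0,L]$}.

\section{Approximating the Number of Connected Components}

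In this section we prove the following statement. Theorem~\ref{thm:cc}(a) follows by taking $k=\lceil1/(2\eps)\rceil$ and returning $\hat c+n/(2k)$.

\begin{theorem}\label{thm:upper}
For every integer $k\ge1$ there is an algorithm that uses $2^{O(k)}k^k$ words and, with probability at least $1-1/(8k)$, returns $\hat c$ with $\hat c\le\cc(G)\le\hat c+n/k$.
\end{theorem}

Let $n_v$ be the size of the component of $v$, and let $g(v)=\max\{0,\frac1{n_v}-\frac1{k+1}\}$. Since $\cc(G)=\sum_v1/n_v$, we have
\begin{equation}\label{eq:g}
\sum_v g(v)\le\cc(G)\le\sum_v g(v)+\frac n{k+1}.
\end{equation}
We first build an unbiased estimator for $g(v)$, and then average it over sampled vertices.

\subsection{Candidates for a Breadth First Search}

Consider the following search from $v$. It processes vertices in order of discovery. When processing $u$, it asks for each undiscovered $w$, in increasing order, whether $\{u,w\}$ is an edge. It stops after $k$ positive answers, or when no vertex is left to process. No pair is queried twice.

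Suppose the positive answers so far were $\sigma=(e_1,\dots,e_j)$. Let $\Lambda(\sigma)$ be the list of pairs that the search would query after $e_j$ (from the start, if $j=0$) if all further answers were negative. This list is empty for $j=k$. Membership and order in $\Lambda(\sigma)$ can be decided from $v$ and $\sigma$ using $O(k)$ words.

\begin{definition}
A \emph{candidate} for $v$ is a sequence $\sigma=(e_1,\dots,e_j)$ of edges of $G$, with $0\le j\le k$, such that $e_i\in\Lambda(e_1,\dots,e_{i-1})$ for all $i$. For $i\le j$, let $B_i$ consist of the pairs preceding $e_i$ in this list. Let $B_{j+1}=\Lambda(\sigma)$ and $B(\sigma)=\bigcup_iB_i$. The edges of $G$ in $B(\sigma)$ are called \emph{violating}, and $b(\sigma)$ is their number. Put $g(\sigma)=\frac1{j+1}-\frac1{k+1}$.
\end{definition}

The sets $B_i$ are disjoint from each other and from $\sigma$. Exactly one candidate has $b(\sigma)=0$, namely the true outcome of the search, and it satisfies $g(\sigma)=g(v)$. A candidate of length $j$ is determined by the numbers of edges of $G$ in $B_1,\dots,B_j$. Hence, whatever the degrees in $G$ are,
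\begin{equation}\label{eq:count}
\sum_{\sigma\text{ of length }j}y^{b(\sigma)}\le(1-y)^{-j}\qquad\text{for }0<y<1.
\end{equation}

\subsection{Cancelling False Positives}

Let $\lambda\in\{2^i:i\in\mathbb Z\}$ satisfy $8\lambda\le L<16\lambda$. Split $[\lambda,2\lambda)$ into $k$ equal \emph{slots}, and call $[2\lambda,L]$ the \emph{tail}. An edge falls into a given slot with probability $\alpha=\lambda/(kL)>1/(16k)$, and into the tail with probability $\beta=1-2\lambda/L\ge3/4$. Put $x=(1-\alpha-\beta)/\beta\in[0,1/3]$.

\begin{algorithm}[H]
\caption{The estimator $Z_v$}\label{alg:root}
\begin{algorithmic}[1]
\State $\sigma\gets$ the empty sequence
\For{$i=1$ to $k$}
\State among the edges of slot $i$ that lie in $\Lambda(\sigma)$, keep the one that comes first in this list
\State if there is none, leave the loop; otherwise append it to $\sigma$
\EndFor
\State $X\gets$ the number of edges of the tail that lie in $B(\sigma)$
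\State \Return $Z_v=g(\sigma)\,\alpha^{-|\sigma|}(-x)^X$
\end{algorithmic}
\end{algorithm}

The values $\alpha$ and $x$ are needed only at the end. As $\lambda$ is not known in advance, we run one copy for each power of two. The copy for $\lambda$ is idle before time $\lambda$ and is discarded at time $16\lambda$, so at most four copies are stored at once. From now on we condition on $L$.

Write $Z_v=\sum_\sigma Z_\sigma$, where $Z_\sigma$ equals $Z_v$ if the loop ends with $\sigma$ and is $0$ otherwise.

\begin{lemma}\label{lem:moments}
For each candidate $\sigma$, the variable $Z_\sigma$ depends only on the times of the edges of $\sigma$ and of its violating edges. Moreover,
\[
\E[Z_\sigma]=g(\sigma)\mathbf 1[b(\sigma)=0],\qquad \E|Z_\sigma|\le2^{-b(\sigma)},\qquad \E[Z_v^2]\le Q:=2(24k)^k.
\]
\end{lemma}
\begin{proof}
The loop ends with $\sigma$ if and only if each $e_i$ falls into slot $i$ and no edge of any $B_i$ falls into slot $i$. The first condition has probability $\alpha^{|\sigma|}$. Each violating edge contributes an independent factor to $Z_\sigma$. This factor is $0$ with probability $\alpha$, is $-x$ with probability $\beta$, and is $1$ with probability $1-\alpha-\beta=\beta x$. Its mean is $0$, its mean absolute value is $2\beta x\le1/2$, and its second moment is $\beta x(1+x)=(1-\alpha)x\le1/3$.

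This proves the claims about $Z_\sigma$. Since at most one $Z_\sigma$ is nonzero, \eqref{eq:count} gives $\E[Z_v^2]\le\sum_{j\le k}(16k)^j(3/2)^j\le Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\delta=1/(4k(k+1))$, $s=\lceil160kQ/\delta^2\rceil$ and $\Delta=25k^22^{50k}$. If $n<\Delta s$, we maintain the components exactly in $O(n)$ words. Otherwise we sample $s$ independent uniform vertices, compute the average $\bar Z$ of their estimators, and return $\hat c=n(\bar Z-2\delta)$. This takes $O(ks)$ words. By \eqref{eq:g}, the answer is correct if $\bar Z$ is within $2\delta$ of $\bar g=\frac1n\sum_vg(v)$.

The estimators share one stream, so we have to control their correlations. For the analysis, let $Z'_v$ be the sum of $Z_\sigma$ over the candidates with $|\sigma|<k$ and $b(\sigma)\le24k$. Candidates of length $k$ have $g(\sigma)=0$. Thus Lemma~\ref{lem:moments} and \eqref{eq:count} give $\E[Z'_v]=g(v)$, $\E[(Z'_v)^2]\le Q$ and
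\[
\E|Z_v-Z'_v|\le2^{-12k}\sum_{|\sigma|<k}2^{-b(\sigma)/2}\le2^{-12k}\sum_{j<k}4^j\le2^{-10k}.
\]
By Markov's inequality, the corresponding average $\bar Z'$ differs from $\bar Z$ by more than $\delta/2$ with probability at most $1/(20k)$.

Call a vertex set \emph{small} if it is connected, has at most $k$ vertices, and at most $24k$ edges leave it. Each vertex lies in at most $2^{25k}$ small sets, by a standard argument (cf.~\cite{FV12}). Indeed, such a set can be grown from the vertex by repeatedly deciding whether the least undecided neighbor belongs to it, and this takes at most $25k$ binary decisions.

If $|\sigma|<k$, then every edge leaving the set of vertices discovered by $\sigma$ is violating. So $Z'_v$ depends only on edges that touch a small set containing $v$. Consequently, $Z'_v$ and $Z'_w$ are independent unless some small sets containing $v$ and $w$ intersect or are adjacent. For each $v$ this leaves at most $2^{25k}\cdot25k\cdot2^{25k}\cdot k=\Delta$ vertices $w$, each with covariance at most $Q$. Therefore
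\[
\mathrm{Var}[\bar Z']\le Q/s+Q\Delta/n\le2Q/s.
\]
By Chebyshev's inequality, $|\bar Z'-\bar g|>\delta/2$ has probability at most $1/(20k)$. Altogether $|\bar Z-\bar g|\le\delta$ with probability at least $1-1/(10k)$.

Finally, $n\ge\Delta s$ implies that numbers with $O(\log n)$ bits suffice. With such precision, rounding the times changes $\lambda$ or moves an edge across a slot boundary with probability at most $1/n\le1/(40k)$. Otherwise rounding changes $\bar Z$ by at most $\delta$. \qed

\section{A Matching Lower Bound}

We first describe the hard inputs and derive Theorem~\ref{thm:cc}(b) from a bound on how well they can be distinguished. The remaining subsections prove that bound.

\subsection{Short Cycles versus Long Cycles}

Let $k\ge1800$, $q\ge2$, $h=qk$ and $n\ge2^{C_0h}$, where $C_0$ is a sufficiently large constant. Let $H_0$ be the disjoint union of $q$ cycles of length $k$, and let $H_1$ be a cycle of length $h$. Put
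\[
J=\Big\lfloor\frac n{h+1}\Big\rfloor,\qquad N=n-(J-1)h,\qquad T=\lfloor N^{1/24}\rfloor,\qquad m=T\Big\lfloor\frac N{100hT}\Big\rfloor.
\]
We will use that $J\le N$, $h\le\log N$, $T\ge\max\{200h,n^{1/25}\}$ and $100h\le N/m\le200h$.

\begin{definition}
For $i\in\{0,1\}$, a stream from $\calD_i$ is generated as follows. Embed $J$ vertex-disjoint copies of $H_i$ into $[n]$ uniformly at random. Draw $m-h$ independent uniform pairs of unused vertices, called \emph{noise}. Present all these edges in uniformly random order.
\end{definition}

There are $N-h\le2J$ unused vertices. Hence $\cc\ge qJ$ under $\calD_0$, and $\cc\le3J$ under $\calD_1$.

Count a repeated pair as a cycle of length two. The expected number of cycles in the noise is at most $\sum_{j\ge2}(2m/(N-h-1))^j<1/100$. So the graph is simple and planar with probability at least $0.99$. We let algorithms behave arbitrarily on the remaining streams. An algorithm that identifies $i$ with probability $2/3$ on each simple planar input then has \emph{advantage} more than $1/4$. Here the advantage is the absolute difference of its acceptance probabilities under $\calD_0$ and $\calD_1$.

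\begin{theorem}\label{thm:lower}
An algorithm with $S\le n^{1/25}$ bits has advantage at most
\[
\frac1{10}+h^{O(1)}\cdot\frac{1202^k}{k!}\Big(1+\frac S{\log n}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:lower}
Let $\kappa\ge\kappa_0$ and $n\ge\kappa^{C\kappa}$. Let $q=\lceil\log\kappa\rceil$, and let $k$ be the largest odd integer not exceeding $(1-11/q)\kappa$. Then $(q-9)J>n/\kappa$, and advantage $1/4$ requires $(c\kappa)^\kappa\log n$ bits.
\end{corollary}
\begin{proof}
For large $C$ we have $n\ge2^{C_0h}$ and $n^{1/25}\ge\kappa^\kappa\log n$. From $J\ge(1-1/q)n/h$ we get $(q-9)J\ge(1-10/q)n/k>n/\kappa$. Since $\kappa^{11\kappa/q}\le2^{11\kappa}$, we have $k!\ge\kappa^\kappa2^{-O(\kappa)}$. Theorem~\ref{thm:lower} therefore gives $S>n^{1/25}$ or $1+S/\log n\ge\kappa^\kappa2^{-O(\kappa)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}(b)]
Take $\kappa=1/(2\eps)$. The numbers of components in the two cases are separated by $(q-3)J>2\eps n$, so Corollary~\ref{cor:lower} applies.
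\end{proof}

\subsection{Exchanging One Gadget}\label{sec:hybrid}

We pass from $\calD_0$ to $\calD_1$ by replacing the $J$ copies one at a time. Consider one such step. Fix the random string of the algorithm, the other $J-1$ copies, and the stream positions of their edges. These edges can be absorbed into the start state and the update rules. We are left with a deterministic program with at most $2^S$ states that reads $m$ pairs from a set $U$ of $N$ vertices.

Let $H\in\{H_0,H_1\}$. Choose independent uniform injections $\varphi:V(H)\to U$ and $p:E(H)\to[m]$. For $F'\subseteq E(H)$, the stream that \emph{shows} $F'$ has $\varphi(e)$ at position $p(e)$ for each $e\in F'$. All its other positions hold noise, that is, independent uniform pairs from $U\setminus\varphi(V(H))$. Let $P(F')$ be the probability that the program accepts this stream. Our task is to bound $|P(E(H_0))-P(E(H_1))|$.

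Define
\[
a(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}P(F'),\qquad\text{so that}\qquad P(E(H))=\sum_{F\subseteq E(H)}a(F).
\]
Both gadgets have $h$ vertices. So $P(F)$ and $a(F)$ depend only on the isomorphism type of the graph formed by $F$, and not on the gadget containing it.

\begin{lemma}\label{lem:cancel}
$|P(E(H_0))-P(E(H_1))|\le\sum_{i\in\{0,1\}}\sum_{F\subseteq E(H_i),\,|F|\ge k}|a(F)|$.
\end{lemma}
\begin{proof}
It suffices to show that every graph $R$ with fewer than $k$ edges has equally many copies in $H_0$ and $H_1$. By M\"obius inversion over the partitions of $V(R)$, the number of injective homomorphisms from $R$ is a fixed linear combination of the numbers of homomorphisms from its quotients. These numbers are multiplicative over components. So it is enough to compare the numbers of homomorphisms from a connected $R$ with fewer than $k$ edges.

A homomorphism from such an $R$ to the cycle $\mathbb Z_r$, $r\ge k$, is given by the image of one vertex and by increments $\pm1$ along the edges that sum to $0$ modulo $r$ around every cycle of $R$. These cycles are shorter than $r$, so the sums must vanish over the integers. The count is thus $r\,w(R)$, where $w(R)$ does not depend on $r$. Both gadgets give $h\,w(R)$.
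\end{proof}

\subsection{Loud Pairs and Watched Vertices}

Split the $m$ positions into $T$ consecutive \emph{blocks} of length $m/T$. Let $s_t$ be the state after block $t$, and let $K=\binom N2$. In this subsection the input consists of independent uniform pairs from all of $U$.

\begin{definition}
Let $\mu_{t,s}$ be the distribution of $s_t$ when block $t$ is started in state $s$. Let $\mu^z_{t,s}$ be this distribution when a uniformly random position of the block is overwritten with the pair $z$. Call $z$ \emph{loud} for $(t,s)$ if $\TV(\mu^z_{t,s},\mu_{t,s})>1/T$. The set $\calW(t,s)$ of \emph{watched} vertices consists of the vertices that lie in more than $(N-1)/T$ loud pairs.
\end{definition}

\begin{lemma}\label{lem:loud}
For every $t$ and $s$, at most a $T^5/N$ fraction of the pairs is loud, and $|\calW(t,s)|\le T^6$.
\end{lemma}
\begin{proof}
The items $X_i$ of the block are independent, so their mutual informations with $s_t$ satisfy $\sum_iI(X_i;s_t)\le S$. By Pinsker's inequality and convexity, $\E_z[\TV(\mu^z_{t,s},\mu_{t,s})^2]\le ST/m$. The fraction of loud pairs is therefore at most $ST^3/m\le200hST^3/N\le T^5/N$. The loud pairs thus have at most $(N-1)T^5$ endpoints, counted with multiplicity, which gives the second claim.
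\end{proof}

Call a position in a block $t'<t$ \emph{$t$-tracked} if its pair has one endpoint in $\calW(t',s_{t'-1})$ and the other in $\calW(t,s_{t-1})$. The number $Y_t$ of such positions is a function of the first $t-1$ blocks. The next lemma is the source of the factor $\log n$.

\begin{lemma}\label{lem:track}
For every $t$, $\E[Y_t]\le2+2S/\log N$.
\end{lemma}
\begin{proof}
Replace $\calW(t,s_{t-1})$ by $\calW(t,s)$ for a fixed state $s$. Given the earlier items, each position is then counted with probability at most $T^{12}/K$. So at least $y$ positions are counted with probability at most $(mT^{12}/K)^y\le N^{-y/2}$. A union bound over $s$ gives $\Pr[Y_t\ge y]\le\min\{1,2^SN^{-y/2}\}$. Now sum over $y\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $F\subseteq E(H)$ with $f=|F|\ge k$. From now on, $\Pr$ refers to the experiment of Section~\ref{sec:hybrid} in which a uniformly random subset $F'\subseteq F$ is shown. We write $\Pr^*$ for the variant in which the noise consists of uniform pairs from all of $U$. Such noise avoids $\varphi(V(H))$ with probability at least $1-2hm/N\ge1/2$. Hence
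\begin{equation}\label{eq:free}
\Pr[\,\cdot\mid\varphi,p,F']\le2\,{\Pr}^*[\,\cdot\mid\varphi,p,F'].
\end{equation}

The map $p$ orders the edges of $F$, whether they are shown or not. An endpoint of $e\in F$ is \emph{old} if it lies on an earlier edge of $F$. We call $e$ a \emph{seed}, an \emph{extension} or a \emph{merge} if it has zero, one or two old endpoints, respectively. The \emph{predecessor} of an extension is the other edge at its old endpoint. The edges of $F$ cover $f+\#\text{seeds}-\#\text{merges}$ vertices. This number is at least $f$, as all degrees are at most two. So there are no more merges than seeds.

\begin{definition}
Let $e\in F$ have its position in block $t$. We call $e$ \emph{tied} if another edge of $F$ has its position in this block. An edge $e$ that is not tied is called
\begin{enumerate}
\item \emph{quiet} if $\varphi(e)$ is not loud for $(t,s_{t-1})$;
\item \emph{guided} if it is an extension and $\varphi$ maps its old endpoint into $\calW(t,s_{t-1})$;
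\item \emph{lucky} if it is a seed or an extension, and is neither quiet nor guided.
\end{enumerate}
Let $\calE$ be the event that fewer than $100$ edges are tied, fewer than $100$ are quiet, and fewer than $100$ are lucky.
\end{definition}

\begin{lemma}\label{lem:signed}
$|a(F)|\le2^f(\Pr[\calE]+3N^{-2})$.
\end{lemma}
\begin{proof}
We treat the three kinds of edges in turn.

\textbf{(I) Quiet edges.} Fix $\varphi$ and, for each $t$, the set $F_t$ of edges of $F$ with position in block $t$. For a given $F'$, the contents of different blocks are now independent. For $B\subseteq F_t$, let $M_t^B$ be the transition matrix of block $t$ when $B$ is shown. Put
\[
A_t=2^{-|F_t|}\sum_{B\subseteq F_t}(-1)^{|F_t\setminus B|}M_t^B,\qquad \bar M_t=2^{-|F_t|}\sum_{B\subseteq F_t}M_t^B.
\]
The alternating sum defining $a(F)$ factors over the blocks, so
\[
|a(F)|\le2^f\,\E_{\varphi,(F_t)}\sum_{s_1,\dots,s_T}\ \prod_{t=1}^T|A_t(s_{t-1},s_t)|.
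\]
We have $|A_t|\le\bar M_t$ entrywise, and the $\bar M_t$ are the transition matrices under $\Pr$. So the state sequences with fewer than $100$ quiet edges contribute at most their probability under $\Pr$ to this expectation.

Every row of $|A_t|$ sums to at most $1$. Suppose that $F_t=\{e\}$ and that $\varphi(e)$ is not loud for $(t,s)$. The distributions $M_t^{\{e\}}(s,\cdot)$ and $M_t^\emptyset(s,\cdot)$ arise from $\mu_{t,s}^{\varphi(e)}$ and $\mu_{t,s}$ by conditioning the noise of one block to avoid $\varphi(V(H))$. This condition fails with probability at most $2hm/(NT)\le1/(50T)$. Hence row $s$ of $|A_t|$ sums to
\[
\TV\big(M_t^{\{e\}}(s,\cdot),M_t^\emptyset(s,\cdot)\big)\le2/T.
\]
Summing over $s_T,s_{T-1},\dots$ in this order, the sequences in which $100$ given edges are quiet contribute at most $(2/T)^{100}$. All sequences with at least $100$ quiet edges thus contribute at most $(2h/T)^{100}\le N^{-2}$.

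\textbf{(II) Tied edges.} Reveal the positions of the edges one at a time. Each edge lands in an occupied block with conditional probability at most $2h/T$. If $100$ edges are tied, this happens at least $50$ times. That has probability at most $(2h^2/T)^{50}\le N^{-2}$.

\textbf{(III) Lucky edges.} Work under $\Pr^*$ with $p$ and $F'$ fixed. Reveal the stream block by block, and reveal $\varphi(u)$ only on reaching the block of the first edge of $F$ at $u$. When we reach an edge that is not tied, the current state is known, and the images of its new endpoints are uniform among at least $N-h$ vertices.

A seed is then loud with probability at most $2T^5/N\le2/T$, by Lemma~\ref{lem:loud}. An extension whose old endpoint is not watched is loud with probability at most $2/T$, by definition. By \eqref{eq:free}, there are $100$ lucky edges with probability at most $2(2h/T)^{100}\le N^{-2}$ under $\Pr$.
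\end{proof}

\begin{lemma}\label{lem:order}
Let $\pi$ be an order of $F$. If $\pi$ has more than $300$ seeds, then $\Pr[\calE\mid\pi]=0$. In any case,
\[
\Pr[\calE\mid\pi]\le\frac{h^{O(1)}}N\Big(1+\frac S{\log N}\Big).
\]
\end{lemma}
\begin{proof}
Every seed is tied, quiet or lucky. Under $\calE$ there are thus at most $297$ seeds, and so at most $297$ merges. An edge that is not guided is tied, quiet, lucky or a merge. Hence at most $594$ edges are not guided, and each of them is the predecessor of at most two edges.

Write $\pi=(e_1,\dots,e_f)$ and $\ell=1800\le k$. Call $j\le\ell$ \emph{good} if $e_j$ and its predecessor are both guided. Under $\calE$ there are at least $\ell-3\cdot594\ge2$ good indices. So either two good indices have predecessors that are not shown, or some good index has a shown predecessor. We condition on $F'$ as well as on $\pi$, and bound each case for fixed indices. The lemma then follows by a union bound over the $O(1)$ choices of indices.

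\textbf{(I) The indices $j<j'$ are good and their predecessors are not shown.} Let $u$ and $u'$ be the old endpoints of $e_j$ and $e_{j'}$. They are distinct, as all degrees are at most two. Work under $\Pr^*$ with $p$ fixed. No edge shown before the block of $e_j$ contains $u$. Given the stream before this block, $\varphi(u)$ therefore takes each value with probability at most $1/(N-h)$, and is watched with probability at most $2T^6/N$. The same holds for $u'$ and the block of $e_{j'}$, even given $\varphi(u)$. By \eqref{eq:free}, this case has probability at most $8T^{12}/N^2\le1/N$.

\textbf{(II) The index $j$ is good and its predecessor $e_i$ is shown.} Let $D=F'\cap\{e_1,\dots,e_{j-1}\}$. It has $d<\ell\le k$ edges, so it consists of $\gamma$ paths for some $1\le\gamma\le d$, and it has $d+\gamma$ vertices.

Suppose $e_j$ lies in block $t$, and let $X$ be the content of the first $t-1$ blocks. As $e_j$ is not tied, the edges shown in $X$ are exactly those of $D$. So the restriction of $(\varphi,p)$ to $D$ is an \emph{isolated placement} in $X$: each $e\in D$ has $\varphi(e)$ at position $p(e)$, and no other item of $X$ meets $\varphi(V(D))$. The two endpoints of $e_i$ are its own old endpoint and the old endpoint of $e_j$. Both edges are guided, so $p(e_i)$ is $t$-tracked in $X$.

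In an isolated placement, a path is determined by the position and orientation of one of its edges, since it must continue along the only other item at each vertex. Hence $X$ has at most $2Y_t(X)(2m)^{\gamma-1}$ isolated placements in which $p(e_i)$ is $t$-tracked. For a fixed $X$ and a fixed such placement, we multiply the following bounds.
\begin{itemize}
\item There are at most $m^{j-1-d}\cdot m/T$ choices for the remaining positions among $p(e_1),\dots,p(e_j)$.
\item Given $\pi$, the set $p(F)$ is a uniform $f$-subset of $[m]$. So these $j$ positions take given values with probability at most $(h/m)^j$.
\item The map $\varphi$ takes the given values on $V(D)$ with probability at most $(N-h)^{-d-\gamma}\le2N^{-d-\gamma}$.
\item By \eqref{eq:free}, the noise then agrees with $X$ with probability at most $2K^{d-|X|}$.
\end{itemize}
The sum $\sum_XK^{-|X|}Y_t(X)$ is the expectation $\E[Y_t]$ of Lemma~\ref{lem:track}. Using $K\le N^2/2$ and $\gamma\le d$, the probability of this case with $e_j$ in block $t$ is at most
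\[
\frac{4h^j}{T}\cdot\frac{2^\gamma K^dm^{\gamma-1-d}}{N^{d+\gamma}}\,\E[Y_t]
\le\frac{4h^j}{TN}\Big(\frac Nm\Big)^{d-\gamma+1}\E[Y_t]
\le\frac{4(200h^2)^\ell}{TN}\,\E[Y_t].
\]
It remains to apply Lemma~\ref{lem:track} and sum over the $T$ values of $t$.
\end{proof}

We can now sum over $F$. In an order with at most $300$ seeds, each edge is either a seed or one of at most $600$ edges adjacent to the paths formed so far. So $F$ has at most $601^fh^{300}$ such orders, each of probability $1/f!$. It has none unless it has at most $300$ components, and there are at most $(h^2+1)^{300}$ such sets $F$. Also, $1202^f/f!$ is decreasing for $f\ge k$, and $\sum_{F}2^{|F|}\le3^h$. Lemmas~\ref{lem:cancel}, \ref{lem:signed} and~\ref{lem:order} yield
\[
|P(E(H_0))-P(E(H_1))|\le\frac{6\cdot3^h}{N^2}+\frac{h^{O(1)}}N\cdot\frac{1202^k}{k!}\Big(1+\frac S{\log N}\Big).
\]
This holds for every choice of the data fixed in Section~\ref{sec:hybrid}. We add up the $J\le N$ hybrid steps. Since $6\cdot3^h/N\le1/10$ and $\log N\ge\frac12\log n$, Theorem~\ref{thm:lower} follows. \qed

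\section{Approximating the Weight of the Minimum Spanning Tree}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
For the upper bound, let $G^{(t)}$ consist of the edges of weight at most $t$. We use the identity $M=n-W+\sum_{t=1}^{W-1}\cc(G^{(t)})$ from~\cite{CRT05}. If $n<\kappa+1$, we store the graph. Otherwise we apply Theorem~\ref{thm:upper} with $k=\lceil\kappa\rceil+1$ to each $G^{(t)}$, whose edges also arrive in uniformly random order. Since $W-1\le2\kappa$, this takes $(C\kappa)^\kappa$ words, and all estimates $\hat c(t)$ are correct with probability at least $3/4$.

Let $M^-=\max\{n-1,\ n-W+\sum_t\hat c(t)\}$. Using $n/k\le(n-1)/\kappa$, we get
\[
M^-\le M\le M^-+\frac{(W-1)n}k\le M^-+\frac{2\eps}{1-\eps}(n-1)\le\frac{1+\eps}{1-\eps}M^-.
\]
So $\hat M=(1+\eps)M^-$ is a valid answer.

For the lower bound we use a standard reduction (cf.~\cite{AKSY20}). Take the graph $G$ of Corollary~\ref{cor:lower} with unit weights, and join a new vertex to all $n$ vertices by edges of weight $W$. The free random string inserts these edges at uniformly random positions, so no extra space is needed. The MST has weight $n+(W-1)\cc(G)$. This is at least $M_0=n+(W-1)qJ$ under $\calD_0$, and at most $M_1=n+3(W-1)J$ under $\calD_1$. Since $1+\eps\le3(1-\eps)$ and $(q-9)J>n/\kappa$,
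\[
(1-\eps)M_0-(1+\eps)M_1\ge(1-\eps)(W-1)(q-9)J-2\eps n>0.
\]
Hence a valid estimate separates the two cases.
\end{proof}

\section{Approximating the Size of a Maximum Independent Set}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
As in~\cite{AS23}, we use odd cycles. Apply Corollary~\ref{cor:lower} with $\kappa=1/(4\eps)$, and recall that $k$ is odd. Under $\calD_0$, every independent set has at most $Jq(k-1)/2+2J$ vertices. Under $\calD_1$, there is one with at least $J(qk-1)/2$ vertices. The difference is $(q-5)J/2>2\eps n$, while a $(1\pm\eps)$-approximation errs by at most $\eps n$.
\end{proof}

\section{Conclusions and Open Problems}

We have determined the space needed to estimate the number of components in a random order stream up to a factor $2^{O(1/\eps)}$ that does not depend on $n$. We did not optimize the constants. In particular $c$ and $C$ are far apart, and the right constant in the base remains unknown.

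Our hard inputs contain noise edges, and we do not know how to prove the same bound for disjoint unions of cycles alone. For planar independent set, Theorem~\ref{thm:mis} is still far below the upper bound of~\cite{PS18}. Finally, Lemma~\ref{lem:signed} sums over classical sequences of states, so it does not decide whether quantum memory also needs factorial space.

\end{document}
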